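\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Switching rook polynomials and inner minors of every size]{Switching rook polynomials and inner minors of every size of a collection of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
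Let $\cP$ be a finite collection of cells and let $k\geq1$. We define a $k$-fold switching rook polynomial of $\cP$, which is the usual one for $k=1$. In characteristic zero we prove that it is the $h$-polynomial of the ring defined by the inner $(k+1)$-minors of $\cP$ if and only if this ring is Cohen--Macaulay, if and only if its codimension is the number of $k\times k$ squares in $\cP$. For frame polyominoes the equality holds for every $k$ and over every field. For no $k$ can the condition on the codimension be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Hilbert series of rings defined by minors tend to have combinatorial descriptions. For a generic matrix, Enright and Willenbring \cite{EW} identified the $h$-polynomial with the graded dimension of a finite-dimensional representation. Ladder determinantal rings are Cohen--Macaulay \cite{Co}, and their Hilbert series are computed by non-intersecting lattice paths (see \cite{KR}). These results hold for minors of every size. Qureshi \cite{Q} replaced the ladder by an arbitrary collection of cells $\cP$ and introduced the ring $K[\cP]$ defined by its inner $2$-minors.

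Rooks entered the study of $K[\cP]$ with the work on $L$-convex polyominoes \cite{EHQR} and on simple thin polyominoes \cite{RR}. Qureshi, Rinaldo and Romeo \cite{QRR} defined what is now called the switching rook polynomial. They proved that it is the $h$-polynomial of $K[\cP]$ for parallelogram polyominoes, and conjectured the same for simple polyominoes. Jahangir and Navarra proved the equality for frame polyominoes \cite[Theorem 4.7]{JN} and conjectured it for all polyominoes \cite[Conjecture 4.9]{JN}. It was then obtained for grid polyominoes \cite{DN}, and for some convex collections and all polyominoes with at most twelve cells \cite{NQR}. The most general result we know is that of Wang and Guo \cite{WG}. It covers the collections whose inner $2$-minors are a Gr\"obner basis for one of two lexicographic orders, and these are shown there to be prime. All of this work concerns $2$-minors.

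In this paper we treat arbitrary collections of cells and inner minors of arbitrary size $k+1$, and we determine exactly when the rook formula holds. The rooks are placed on the $k\times k$ squares of $\cP$, up to $k$ of them may share a line, and switches are replaced by permanents. Our main result, Theorem \ref{main}, says that in characteristic zero three conditions are equivalent: the $h$-polynomial is the resulting $k$-fold switching rook polynomial; the ring is Cohen--Macaulay; the height of the ideal is the number of $k\times k$ squares of $\cP$. The case $k=1$ includes every prime collection of cells, over any field.

The paper is organized as follows. Section 2 introduces the $k$-fold switching rook polynomial as the Hilbert series of an Artinian algebra. In Section 3 we factor the submatrices of $\cP$ through the vertices of a quiver and study the invariants of a Koszul complex. One summand of this complex presents the ring of minors, up to linear forms, and another presents the Artinian algebra. We show that the height condition makes both acyclic (Theorem \ref{acyclic}). The tools are those of the Kempf--Lascoux--Weyman method \cite{We} and of the invariant theory of quivers \cite{LP}. In Section 4 we compare the two Euler characteristics by a M\"obius substitution, of the kind that gives Euler's transformation of the hypergeometric series. This yields the main theorem and the regularity. Example \ref{counter} shows that the height condition can fail for each $k$; for $k=1$ it disproves \cite[Conjecture 4.9]{JN}. In Section 5 we verify the height condition for a class containing all frame polyominoes, and we show that for this class the formula holds over every field and counts explicit rook placements (Theorem \ref{frames}). Outside this class, positive characteristic is left open for $k\geq2$.

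\section{Collections of cells, inner minors and rook algebras}

\noindent An \emph{interval} of $\ZZ^2$ is a product $I\times J$ of non-empty finite intervals of $\ZZ$; here $I$ is horizontal and $J$ is vertical. A \emph{cell} is an interval with $|I|=|J|=2$. Let $\cP$ be a finite collection of cells, with vertex set $V(\cP)$. It is a \emph{polyomino} if it is connected through edges. An interval with $|I|,|J|\geq 2$ is \emph{inner} if all its cells belong to $\cP$. It determines a matrix $(x_{(i,j)})_{i\in I,j\in J}$ over $S_\cP=K[x_v: v\in V(\cP)]$.

Fix $k\geq1$. Let $I_{k+1}(\cP)$ be the ideal generated by the $(k+1)$-minors of all these matrices, and put $K_k[\cP]=S_\cP/I_{k+1}(\cP)$. Thus $K_1[\cP]=K[\cP]$. The \emph{$h$-polynomial} $h(t)$ is defined by writing the Hilbert--Poincar\'e series as $h(t)/(1-t)^d$, where $d$ is the Krull dimension. Unless we say otherwise, $K$ has characteristic zero. Everything is defined over $\mathbb Q$, so we take $K=\mathbb C$ when computing dimensions, depths and Hilbert series.

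The $k\times k$ squares of $\cP$ are recorded by the \emph{board}
\[
\cB=\cB_k(\cP)=\{q\in\ZZ^2:\ q+[0,k]^2\text{ is an inner interval of }\cP\}.
\]
For $k=1$ this is $\cP$ itself. If $\cB=\emptyset$ all our statements are trivial, so we assume $\cB\neq\emptyset$. A \emph{rectangle} of $\cB$ is an interval contained in $\cB$. The map $R\mapsto R+[0,k]^2$ is a bijection from the rectangles of $\cB$ to the inner intervals with $|I|,|J|>k$. The \emph{rows}, \emph{columns} and \emph{double columns} of $\cB$ are the maximal rectangles among those with $|J|=1$, $|I|=1$ and $|I|=2$, respectively.

A \emph{rook configuration} is a subset of $\cB$ with at most one point in each row and in each column. The \emph{rook number} $\nu(\cB)$ is the largest size of one. A \emph{switch} replaces two rooks at opposite corners of a rectangle of $\cB$ by rooks at the other two corners. For $k=1$, the \emph{switching rook polynomial} $\tilde r_\cP(t)$ counts by size the classes of rook configurations under switches.

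\begin{defn}
The \emph{rook algebra} $A_k(\cP)$ is the quotient of $\mathbb Q[y_q:q\in\cB]$ by the permanents
\begin{equation}\label{per}
\sum_{\sigma\in\mathfrak S_{\{0,\dots,k\}}}\ \prod_{u=0}^k y_{(i_u,\,j_{\sigma(u)})},
\end{equation}
where $I\times J$ is a rectangle of $\cB$, and $i_0,\dots,i_k\in I$ and $j_0,\dots,j_k\in J$ need not be distinct. The \emph{$k$-fold switching rook polynomial} $\tilde r_{\cP,k}(t)$ is the Hilbert series of $A_k(\cP)$.
\end{defn}

\noindent Any product of $k+1$ variables from one row or one column vanishes in $A_k(\cP)$. If $\cB$ contains no $2\times2$ block, these are the only relations, and $\tilde r_{\cP,k}$ counts the multisets with at most $k$ rooks in each row and column. For instance, a $3\times3$ square of cells without one corner cell has $\tilde r_{\cP,2}(t)=1+3t+6t^2+3t^3+t^4$.

\begin{prop}\label{rook}
We have $\tilde r_{\cP,1}=\tilde r_\cP$, and $\deg\tilde r_{\cP,k}=k\,\nu(\cB)$ for all $k$.
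\end{prop}

\begin{proof}
The algebra $A_1(\cP)$ is spanned by the monomials $y_C$ of the rook configurations $C$, with the relations $y_C+y_{C'}=0$ whenever $C'$ is a switch of $C$. Number the rows and the columns, and let $\varepsilon(C)$ be the sign of the bijection given by $C$ between its rows and its columns. A switch changes $\varepsilon$, so the relations read $\varepsilon(C)y_C=\varepsilon(C')y_{C'}$. This proves the first claim.

By K\H onig's theorem, $\cB$ is covered by $\nu=\nu(\cB)$ rows and columns, so the degree is at most $k\nu$. Take a configuration of $\nu$ rooks. Form the square matrix indexed by its rows and columns, with entry $y_q$ if the row and the column meet in $q$, and $0$ if they do not meet. Its determinant $f$ is non-zero. The permanents \eqref{per} of a rectangle $I\times J$ span the same space as the powers $L^{k+1}$ of the forms $L=\sum_{i\in I,j\in J}\alpha_i\beta_jy_{(i,j)}$. Viewed as a derivation, $L$ moves our matrix in a direction of rank at most one. Hence $L^2f=0$ and $L^{k+1}f^k=0$. So the relations of $A_k(\cP)$, as differential operators, kill the non-zero form $f^k$, and $A_k(\cP)$ is non-zero in degree $k\nu$.
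\end{proof}

\noindent For $k=1$, the relation between the height and the number of cells is studied in \cite{HHM}.

\begin{lemma}\label{point}
The point $x^0$ given by $x^0_{(i,j)}=(i+j)^{k-1}$ is a smooth point of codimension $|\cB|$ of the scheme defined by $I_{k+1}(\cP)$. In particular $I_{k+1}(\cP)$ has a minimal prime of height $|\cB|$.
\end{lemma}

\begin{proof}
The array $x^0$ has rank $k$, and all its $k$-minors are non-zero by Vandermonde's formula. Consider the determinants of the squares $q+[0,k]^2$, $q\in\cB$. Each has non-zero derivative at $x^0$ with respect to its upper right entry, so their differentials are independent by triangularity. For a rectangle $R$ of $\cB$, the $(k+1)$-minors of $R+[0,k]^2$ define a variety that is smooth of codimension $|R|$ at $x^0$. Locally its ideal is therefore generated by the $|R|$ determinants with $q\in R$. Hence our $|\cB|$ determinants generate $I_{k+1}(\cP)$ locally at $x^0$.
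\end{proof}

\section{A Koszul complex attached to a collection of cells}

\noindent A \emph{node} is a rectangle $R=I\times J$ of $\cB$ that cannot be widened horizontally. Its \emph{level} is $\ell(R)=|J|$, so the nodes of level one are the rows. Every rectangle widens to a unique node. We write $[c]$ and $[g]$ for the nodes obtained from a column $c$ and a double column $g$. We set $I'\times J'\leq I\times J$ if $I'\supseteq I$ and $J'\subseteq J$.

If $\ell(R)\geq2$, let $R_-$ and $R_+$ be the nodes obtained by deleting the top and the bottom line of $R$, respectively, and widening. If $\ell(R)\geq3$, let $R_0$ be obtained by deleting both lines and widening. The arrows $R_-\to R$ and $R_+\to R$ make the nodes into a quiver without oriented cycles. For $\ell(R)\geq3$, the two paths $R_0\to R_\pm\to R$ form a \emph{square} starting at $R_0$.

\begin{lemma}\label{nodes}
Let $R=I\times J$ be a node.
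\begin{enumerate}
\item There is a path from $R'$ to $R$ if and only if $R'\leq R$. Any two such paths are connected by exchanging the two sides of squares.
\item The rows $\rho\leq R$, and the columns $c$ with $R\leq[c]$, are the rows and columns meeting $R$.
\item Let $\mathrm{out}(R)$ and $\mathrm{sq}(R)$ count the arrows and the squares starting at $R$. Let $\mathrm{col}(R)$ and $\mathrm{dc}(R)$ count the columns and the double columns that widen to $R$. Then
\[
\mathrm{out}(R)-\mathrm{sq}(R)+\mathrm{col}(R)-\mathrm{dc}(R)=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes $R'\leq R$ correspond bijectively to the non-empty subintervals of $J$, and the arrows extend a subinterval at one end. This gives (1), and (2) is immediate from the definitions.

For (3), let $I^+$ and $I^-$ be the sets of $i\in I$ for which $\cB$ contains the point just above and just below $\{i\}\times J$, respectively. For $D\subseteq I$ let $\gamma(D)$ be the number of maximal intervals of $D$, that is, $|D|$ minus the number of pairs $\{i,i+1\}\subseteq D$. Then $\mathrm{out}(R)=\gamma(I^+)+\gamma(I^-)$ and $\mathrm{sq}(R)=\gamma(I^+\cap I^-)$. Moreover, $\mathrm{col}(R)$ counts the points of $I$, and $\mathrm{dc}(R)$ the consecutive pairs of $I$, contained in neither $I^+$ nor $I^-$. By inclusion--exclusion the sum is $\gamma(I)=1$.
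\end{proof}

\noindent Attach a $k$-dimensional space $E_R$ to each node, and put $\Gamma=\prod_R\GL(E_R)$. Let $M$ be the space of all families of linear maps
\[
\varphi_{R\to R'}\colon E_R\to E_{R'},\qquad a_\rho\colon K^{k+1}\to E_\rho,\qquad b_c\colon E_{[c]}\to K^{k+1},
\]
indexed by the arrows, the rows and the columns. For a path $\pi$, let $\varphi_\pi$ be the composite map. Let $\iota_0,\iota_1\colon K^k\to K^{k+1}$ be the inclusions as the first and as the last $k$ coordinates. We consider three families of equations on $M$.
\begin{itemize}
\item[(E1)] For $\ell(R)\geq3$: the difference of the two sides of the square, in $\Hom(E_{R_0},E_R)$.
\item[(E2)] For $\ell(R)=2$: the map $\varphi_{R_-\to R}\,a_{R_-}\iota_1-\varphi_{R_+\to R}\,a_{R_+}\iota_0$, in $\Hom(K^k,E_R)$.
\item[(E3)] For a double column $g$, with left and right halves lying in the columns $c$ and $c'$: the map $\iota_1^{T}b_c\varphi_\pi-\iota_0^{T}b_{c'}\varphi_{\pi'}$, in $\Hom(E_{[g]},K^k)$. Here $\pi$ and $\pi'$ are fixed paths from $[g]$ to $[c]$ and to $[c']$.
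\end{itemize}
Let $H$ be the direct sum of these target spaces, and put
\[
e=\dim H,\qquad n=\dim M-\dim\Gamma,\qquad \delta=n-e.
\]
Finally, let $U=\bigoplus_\rho E_\rho^*\oplus\bigoplus_cE_{[c]}$. We regard $\bigwedge U$ as the algebra generated by the anticommuting coordinates of vectors $\xi_\rho\in E_\rho$ and covectors $\eta_c\in E_{[c]}^*$.

\begin{defn}
Tensor the Koszul complex of (E1)--(E3) with $\bigwedge U$ and take invariants. We obtain a complex $\cA$ with terms
\[
\cA_p=(K[M]\otimes W_p)^\Gamma,\qquad W_p=\textstyle\bigwedge U\otimes\bigwedge^pH^*,\qquad 0\leq p\leq e.
\]
It has two gradings. In the first, the entries of the $a_\rho$ and $b_c$ and the Koszul generators of (E2) and (E3) have degree $1$. In the second, $U$ has degree $1$. All other generators have degree $0$. Let $F$ be the part of $\cA$ of second degree $0$, and let $\Phi$ be the part of first degree $0$. Both are direct summands of $\cA$.
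\end{defn}

\noindent To describe $H_0(F)$, take variables $x_{q,v}$ for $q\in\cB$ and $v\in q+[0,k]^2$, and identify $x_{q,v}$ with $x_{q',v}$ when $q$ and $q'$ are horizontal or vertical neighbours. Call the resulting polynomial ring $\tilde S$. Each rectangle $R$ of $\cB$ gives a well-defined matrix over $\tilde S$, indexed by $R+[0,k]^2$. Let $\tilde I$ be generated by the $(k+1)$-minors of these matrices. Let $T$ be the polynomial ring with one variable for each entry of each product $b_c\varphi_\pi a_\rho$, where $\pi$ is a path from $\rho$ to $[c]$. Then $\cA$ is a complex of $T$-modules.

\begin{lemma}\label{Hzero}
With all degrees doubled, $H_0(F)\cong\tilde S/\tilde I$ and $H_0(\Phi)\cong A_k(\cP)\otimes K$. The map $T\to H_0(F)$ is surjective.
\end{lemma}

\begin{proof}
We use the two fundamental theorems for $\GL(E)$, as in \cite{Pr,LP}. The invariants of $(E^*)^{\otimes m}\otimes E^{\otimes m'}$ vanish unless $m=m'$, and are then spanned by the complete contractions. The linear relations among these are spanned by the antisymmetrizations over $k+1$ of the contracted pairs.

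Each multihomogeneous piece of $K[M]\otimes\bigwedge U$ is the space of coinvariants of a tensor product of spaces $E_R\otimes E_{R'}^*$, $E_\rho^*$ and $E_{[c]}$, under the permutations of the factors that correspond to the same map, vector or covector. The permutations act with signs on the factors coming from $U$. The quiver has no oriented cycles. So, up to these permutations, a complete contraction at all nodes is a formal monomial in paths from rows to columns.

It follows that $K[M]^\Gamma$ is the quotient of $T$ by the antisymmetrizations. At a node $R$ these are the multiples of the $(k+1)$-minors of the matrix with blocks $b_c\varphi_{\pi'}\varphi_\pi a_\rho$, where $\pi$ ends and $\pi'$ starts at $R$. In the same way, the invariants of first degree $0$ are generated by the commuting elements $\eta_c\varphi_\pi\xi_\rho$. Permuting the $\xi$'s cancels the sign of the antisymmetrization. Hence the relations are now the permanents of size $k+1$, with repeated rows and columns allowed, of the matrix $(\eta_c\varphi_{\pi'}\varphi_\pi\xi_\rho)$.

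The image of $\cA_1\to\cA_0$ is spanned by the complete contractions with one factor from $H^*$. It is therefore generated by the elements obtained by inserting one equation into a path.

By Lemma \ref{nodes}, (E1) identifies all paths from $\rho$ to $[c]$, and such paths exist exactly when $\rho$ and $c$ meet in a point $q$. We are left with one element $y_q$ for each $q\in\cB$ in the case of $\Phi$, and with one matrix $(x_{q,q+(u,v)})_{0\leq u,v\leq k}$ in the case of $F$. The equations (E2) and (E3), which do not occur in $\Phi$, identify the overlapping entries for vertical and for horizontal neighbours, respectively. By Lemma \ref{nodes}(2), the matrix at a node $R$ becomes $(y_q)_{q\in R}$ for $\Phi$. For $F$ it becomes the matrix of $R+[0,k]^2$ with some lines repeated. Since every rectangle lies in a node, the claim follows.
\end{proof}

\begin{lemma}\label{count}
We have $\dim\tilde S=\delta+|\cB|$.
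\end{lemma}

\begin{proof}
Let $\cB$ have $p$ points, $p_h$ horizontal and $p_v$ vertical pairs of neighbours, and $p_s$ blocks of size $2\times2$. Then it has $p-p_h$ rows, $p-p_v$ columns and $p_h-p_s$ double columns. A node of level at least two contributes $2k^2-k^2-k^2=0$ to $\delta$, through its incoming arrows, its group and its equation. Hence
\begin{align*}
\delta&=k(p-p_h)+k(k+1)(p-p_v)-k^2(p_h-p_s)\\
&=(k+1)^2p-k(k+1)(p_h+p_v)+k^2p_s-p.
\end{align*}

For $v\in\ZZ^2$, let $G_v$ be the grid graph on $\cB\cap(v-[0,k]^2)$. Then $\dim\tilde S$ is the total number of components of the $G_v$. Every point $q\notin\cB$ lies in a $k\times k$ block of points outside $\cB$, namely the block of all squares containing some missing cell. If a cycle of $G_v$ enclosed $q$, it would enclose this whole block. That is impossible, as the interior of $v-[0,k]^2$ has only $(k-1)^2$ points. So all bounded faces of $G_v$ are unit squares. A point, a pair of neighbours and a $2\times2$ block of $\cB$ occur in $(k+1)^2$, $k(k+1)$ and $k^2$ of the graphs $G_v$, respectively. Summing Euler's formula over $v$ gives $\dim\tilde S=\delta+p$.
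\end{proof}

\begin{lemma}\label{CM}
Each $\cA_p$ is a finitely generated $T$-module that is zero or Cohen--Macaulay of dimension $n$.
\end{lemma}

\begin{proof}
Let $M^s\subseteq M$ be the open set on which all maps $a_\rho$ and $E_{R_-}\oplus E_{R_+}\to E_R$ are surjective, and let $Y=M^s/\Gamma$. Choosing the quotients $E_R$ in order of increasing level gives a tower $G$ of Grassmann bundles, and $Y$ is the total space of $\bigoplus_c\Hom(E_{[c]},K^{k+1})$ over $G$. So $Y$ is smooth of dimension $n$. The maps $\varphi_\pi a_\rho$ generate each $E_{[c]}$, so $Y$ is closed in $G\times\operatorname{Spec}T$ and hence proper over $\operatorname{Spec}T$. Let $\cW_p$ be the vector bundle on $Y$ associated with $W_p$. Since $M\setminus M^s$ has codimension at least two, $\cA_p=H^0(Y,\cW_p)$.

\emph{Step 1: $H^i(Y,\cW_p)=0$ for $i>0$.} Put $m_R=1$ for a row and $m_R=k$ otherwise, so that $E_R$ is a quotient of a bundle $N_R$ of rank $k+m_R$. Call a representation of $\Gamma$ \emph{admissible} if, for each $R$, all coordinates of its $\GL(E_R)$-weights are at least $-m_R$. The dual $E_R^*$ enters $W_p$ only through the exterior algebra on $m_R$ copies of $E_R^*$. So $W_p$ is admissible, and so is its product with any polynomial representation. In particular $H^i(Y,\cW_p)$ is a sum of cohomology groups of admissible bundles on $G$.

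Consider the last Grassmann bundle of the tower, at a node $R$, and a dominant weight $\lambda$ with $\lambda_k\geq-m_R$. We apply Bott's theorem \cite[Section 4.1]{We}. If $\lambda_k<0$, all direct images of $\mathbb S_\lambda E_R$ vanish, because $\lambda_k+m_R\in\{0,\dots,m_R-1\}$. If $\lambda_k\geq0$, the only direct image is $\mathbb S_\lambda N_R$, in degree zero, and this is polynomial in the earlier nodes. So an admissible bundle has an admissible direct image and no higher direct images. Step 1 follows by induction along the tower.

\emph{Step 2: $\cW_p^*\otimes\omega_Y\cong\cW_{e-p}$.} The bundle $\omega_Y$ is associated with $\det M^*$. The exponent of $\det E_R$ in $\det M^*\otimes\det H$ is
\[
k\,\mathrm{out}(R)-k\,\mathrm{sq}(R)+(k+1)\,\mathrm{col}(R)-k\,\mathrm{dc}(R)-
\begin{cases}k+1&\text{if }\ell(R)=1,\\ k&\text{if }\ell(R)\geq2.\end{cases}
\]
By Lemma \ref{nodes}(3) this is $\mathrm{col}(R)-1$ for a row and $\mathrm{col}(R)$ otherwise. Thus $\det M^*\otimes\det H\cong\det U$. Step 2 now follows from $\bigwedge^pH\cong\bigwedge^{e-p}H^*\otimes\det H$ and $(\bigwedge U)^*\otimes\det U\cong\bigwedge U$.

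Grothendieck duality \cite{Ha} for the proper map $Y\to\operatorname{Spec}T$ and the two steps give
\[
\operatorname{Ext}^i_T(\cA_p,T)\cong H^{\,i+n-\dim T}(Y,\cW_{e-p}).
\]
This vanishes for $i\neq\dim T-n$, which proves the lemma.
\end{proof}

\begin{thm}\label{acyclic}
If $\dim\tilde S/\tilde I\leq\delta$, then $F$ and $\Phi$ have no homology in positive degrees, and $\tilde S/\tilde I$ is Cohen--Macaulay of dimension $\delta$.
\end{thm}

\begin{proof}
Koszul homology is annihilated by the equations. So each $H_p(\cA)$ is a module over $H_0(F)=\tilde S/\tilde I$, and has dimension at most $\delta$. Suppose that $\bigoplus_{p>0}H_p(\cA)\neq0$, and localize at a minimal prime $\mathfrak p\subset T$ of its support. By Lemma \ref{CM}, every non-zero term of the localized complex has depth $n-\dim T/\mathfrak p\geq e$. We apply the acyclicity lemma \cite[Lemme I.1.8]{PS}: a finite complex over a Noetherian local ring, whose $p$-th term is finitely generated of depth at least $p$ and whose homology in positive degrees has finite length, has no homology in positive degrees. This is a contradiction.

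Hence $\cA$ is acyclic, and so are its summands $F$ and $\Phi$. By the depth lemma, $H_0(\cA)$ has depth at least $n-e=\delta$. So does its direct summand $H_0(F)$.
\end{proof}

\section{Hilbert series and $k$-fold switching rook polynomial}

\noindent Let $\chi_F(s)$ and $\chi_\Phi(s)$ be the alternating sums of the Hilbert series of the terms of $F$ and of $\Phi$, in the first and in the second grading respectively. The following identity needs no hypothesis on $\cP$.

\begin{prop}\label{euler}
We have $\chi_F(s)=(1-s^2)^{-\delta}\chi_\Phi(s)$.
\end{prop}

\begin{proof}
For each node $R$ take variables $z_{R,1},\dots,z_{R,k}$ on the circle of radius $\ell(R)$. Put
\[
\Delta(R,R')=\prod_{u,v}\Big(1-\frac{z_{R,u}}{z_{R',v}}\Big),\qquad
\alpha_R(s)=\prod_u\Big(1+\frac s{z_{R,u}}\Big),\qquad
\beta_R(s)=\prod_u(1+sz_{R,u}),
\]
\[
\Theta=\frac{\prod_{\ell(R)\geq3}\Delta(R_0,R)}{\prod_{R\to R'}\Delta(R,R')}\prod_R\mu_R,\qquad
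\mu_R=\frac1{k!}\prod_{u\neq v}\Big(1-\frac{z_{R,u}}{z_{R,v}}\Big)\prod_u\frac{dz_{R,u}}{2\pi\sqrt{-1}\,z_{R,u}}.
\]
Arrows increase the level. So for small $|s|$ the characters of our graded representations converge absolutely on these circles, and Weyl's integration formula gives
\begin{align*}
\chi_F(s)&=\int\Theta\,\prod_\rho\alpha_\rho(-s)^{-k-1}\prod_{\ell(R)=2}\alpha_R(-s)^{k}\prod_c\beta_{[c]}(-s)^{-k-1}\prod_g\beta_{[g]}(-s)^{k},\\
\chi_\Phi(s)&=\int\Theta\,\prod_\rho\alpha_\rho(s)\prod_c\beta_{[c]}(s).
\end{align*}
In the first integral substitute $z=(w+s)/(1+sw)$ in every variable. With $\kappa=1-s^2$ we have
\[
1-\frac sz=\frac{\kappa}{1+s/w},\qquad 1-sz=\frac\kappa{1+sw},
\]
\[
1-\frac z{z'}=\frac{\kappa\,(1-w/w')}{(1+sw)(1+s/w')},\qquad
\frac{dz}z=\frac{\kappa}{(1+sw)(1+s/w)}\,\frac{dw}w.
\]
Write $\bar\alpha_R$ and $\bar\beta_R$ for $\alpha_R(s)$ and $\beta_R(s)$ in the variables $w$. Then $\alpha_R(-s)$ becomes $\kappa^k/\bar\alpha_R$, and $\beta_R(-s)$ becomes $\kappa^k/\bar\beta_R$. The expressions $\Delta(R,R')$ and $\mu_R$ keep their form, up to the factors $\kappa^{k^2}(\bar\beta_R\bar\alpha_{R'})^{-k}$ and $\kappa^{k^2}(\bar\beta_R\bar\alpha_R)^{-k}$, respectively. We collect the exponents.
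\begin{itemize}
\item The exponent of $\kappa$ is $\dim\Gamma+\dim H-\dim M=-\delta$.
\item The exponent of $\bar\alpha_R$ is $-k+(k+1)=1$ for a row, and $-k+2k-k=0$ otherwise.
\item The exponent of $\bar\beta_R$ is $-k+k\,\mathrm{out}(R)-k\,\mathrm{sq}(R)+(k+1)\,\mathrm{col}(R)-k\,\mathrm{dc}(R)$, which is $\mathrm{col}(R)$ by Lemma \ref{nodes}(3).
\end{itemize}
So the new integrand is $\kappa^{-\delta}$ times that of $\chi_\Phi(s)$. Its poles lie on the hyperplanes $w_{R,u}=0$, and $w_{R,u}=w_{R',v}$ for arrows $R\to R'$. For small $|s|$ the new contours are close to the circles of radius $\ell(R)$, and can be moved onto them without meeting a pole.
\end{proof}

\begin{thm}\label{main}
Let $\cP$ be a finite collection of cells, let $k\geq1$, and let $K$ have characteristic zero. The following conditions are equivalent:
\begin{enumerate}
\item the $h$-polynomial of $K_k[\cP]$ is the $k$-fold switching rook polynomial $\tilde r_{\cP,k}(t)$;
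\item $K_k[\cP]$ is Cohen--Macaulay;
\item all minimal primes of $I_{k+1}(\cP)$ have the same height;
\item $\hgt I_{k+1}(\cP)=|\cB_k(\cP)|$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2)$\Rightarrow$(3) is standard, and (3)$\Rightarrow$(4) follows from Lemma \ref{point}. Since $I_{k+1}(\cP)$ contains no linear form, the linear coefficient of the $h$-polynomial is its height. The linear coefficient of $\tilde r_{\cP,k}$ is $|\cB|$. So (1)$\Rightarrow$(4).

Assume (4). Let $\hat S$ be obtained from $\tilde S$ by adjoining the variables $x_v$ of the vertices of $\cP$ that lie in no square $q+[0,k]^2$ with $q\in\cB$. The map $x_{q,v}\mapsto x_v$ presents $K_k[\cP]$ as the quotient of $\hat S/\tilde I\hat S$ by $m=\dim\hat S-|V(\cP)|$ linear forms. Hence
\begin{equation}\label{dim}
\dim\hat S/\tilde I\hat S\leq\dim K_k[\cP]+m=\dim\hat S-|\cB|.
\end{equation}
By Lemma \ref{count} this means that $\dim\tilde S/\tilde I\leq\delta$, so Theorem \ref{acyclic} applies. Thus $\hat S/\tilde I\hat S$ is Cohen--Macaulay and \eqref{dim} is an equality. The $m$ linear forms are then a regular sequence. Therefore $K_k[\cP]$ is Cohen--Macaulay and has the same $h$-polynomial as $\tilde S/\tilde I$.

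Since $F$ and $\Phi$ are acyclic, Lemma \ref{Hzero} shows that $\chi_F(s)$ is the Hilbert series of $\tilde S/\tilde I$ at $t=s^2$, and that $\chi_\Phi(s)=\tilde r_{\cP,k}(s^2)$. By Proposition \ref{euler}, the Hilbert series of $\tilde S/\tilde I$ is $\tilde r_{\cP,k}(t)/(1-t)^\delta$. This proves (1) and (2).
\end{proof}

\noindent The regularity of a Cohen--Macaulay standard graded algebra is the degree of its $h$-polynomial. So Proposition \ref{rook} gives the following extension of \cite[Corollary 4.8]{JN}.

\begin{coro}
Under the conditions of Theorem \ref{main}, the Castelnuovo--Mumford regularity of $K_k[\cP]$ is $k$ times the rook number of $\cB_k(\cP)$.
\end{coro}

\begin{coro}
Over any field, the $h$-polynomial of $K[\cP]$ is $\tilde r_\cP(t)$ if and only if $\hgt I_2(\cP)=|\cP|$. In particular the equality holds for every prime collection of cells, and so for every simple polyomino.
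\end{coro}

\begin{proof}
The ideal $I_2(\cP)$ is generated by differences of monomials, so its Hilbert function does not depend on $K$. The equivalence thus follows from Theorem \ref{main} and Proposition \ref{rook}. For $k=1$ the proof of Lemma \ref{point} is valid over any field, so a prime $I_2(\cP)$ has height $|\cP|$. Simple polyominoes are prime by \cite{QSS}.
\end{proof}

\begin{exa}\label{counter}
For every $k$ the conditions of Theorem \ref{main} fail for some polyomino. Let $\cP$ consist of the $46$ cells marked below; their lower left corners $(i,j)$ satisfy $0\leq i\leq7$ and $0\leq j\leq6$.
\[
\newcommand{\cel}{\blacksquare}\setlength{\arraycolsep}{1.5pt}\renewcommand{\arraystretch}{0.8}
\begin{array}{cccccccc}
\cdot&\cel&\cel&\cel&\cel&\cel&\cel&\cdot\\
\cel&\cel&\cel&\cel&\cel&\cel&\cel&\cel\\
\cel&\cel&\cel&\cel&\cdot&\cdot&\cel&\cel\\
\cel&\cel&\cdot&\cel&\cel&\cdot&\cel&\cel\\
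\cel&\cel&\cel&\cel&\cdot&\cdot&\cel&\cel\\
\cel&\cel&\cel&\cel&\cel&\cel&\cel&\cel\\
\cdot&\cel&\cel&\cel&\cel&\cel&\cel&\cdot
\end{array}
\]
Let $Z=([1,7]\times[1,6])\setminus\{(5,3),(5,4)\}$, a set of $40$ vertices. The other vertices are $(5,3)$, $(5,4)$ and those on the four sides of the bounding box. No inner interval meets two adjacent sides, and none that contains $(5,3)$ or $(5,4)$ meets a side. Exactly five inner intervals meet two opposite sides: the rows of cells $j=1,5$ and the columns of cells $i=1,3,6$. Each of the five has a $2\times2$ matrix of vertices outside $Z$. In every other inner interval, the vertices outside $Z$ lie on one horizontal or vertical line.

Let $\pi(i,j)=(\lfloor i/k\rfloor,\lfloor j/k\rfloor)$, and let $\cP'$ be the polyomino formed by the cells that $\pi$ maps into a cell of $\cP$. An interval with $|I|,|J|>k$ is inner in $\cP'$ exactly when its image is inner in $\cP$. Hence $|\cB_k(\cP')|=46k^2$. Set $x_v=0$ whenever $\pi(v)\in Z$, and require the five remaining $2k\times2k$ matrices to have rank at most $k$. Then all inner $(k+1)$-minors of $\cP'$ vanish, so
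\[
\hgt I_{k+1}(\cP')\leq40k^2+5k^2<46k^2 .
\]
For $k=1$ we have $\cP'=\cP$, and this disproves \cite[Conjecture 4.9]{JN}.
\end{exa}

\section{Frame polyominoes and canonical placements}

\noindent Two intervals \emph{cross} if they are comparable for the order $\leq$ of Section 3. We call $\cP$ \emph{crossed} if any two maximal inner intervals with a common vertex cross.

A \emph{frame polyomino} \cite{JN} is obtained from the cells of $[1,m]\times[1,n]$ by removing those between two north-east lattice paths $S_1$ and $S_2$. The paths run from $(a,b)$ to $(a',b')$, where $1<a<a'<m$ and $1<b<b'<n$. They meet only at their ends, and $S_1$ is the upper one.

\begin{lemma}
Frame polyominoes are crossed.
\end{lemma}

\begin{proof}
An inner interval with no cell in the bounding box of the hole lies in one of the four strips $i\leq a$, $i\geq a'$, $j\leq b$, $j\geq b'$. Any other inner interval meets this box on one side of the hole. It then lies in $[1,i]\times[j,n]$ for an interior vertex $(i,j)$ of $S_1$, or in $[i',m]\times[1,j']$ for an interior vertex $(i',j')$ of $S_2$. So every maximal inner interval contains $(1,n)$ or $(m,1)$, and two that contain the same corner cross. Intervals $[1,i]\times[j,n]$ and $[i',m]\times[1,j']$ meet only if $i'\leq i$ and $j\leq j'$. As $S_1$ lies strictly above $S_2$, among the intervals listed this happens only for a vertical and a horizontal strip, and these cross.
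\end{proof}

\begin{lemma}\label{height}
If $\cP$ is crossed, then $\hgt I_{k+1}(\cP)=|\cB|$ for every $k$.
\end{lemma}

\begin{proof}
Let $\cM$ be the poset of maximal inner intervals $R=I_R\times J_R$ with $|I_R|,|J_R|>k$. Let $X$ be the zero set of $I_{k+1}(\cP)$. We disregard the vertices in no member of $\cM$, whose coordinates are free. The lower covers $R'\lessdot R$ are incomparable, hence disjoint, so the sets $J_{R'}$ are disjoint subsets of $J_R$. Put $m_R=|J_R|-\sum_{R'\lessdot R}|J_{R'}|$, and let $u_R$ be the number of upper covers of $R$.

Two segments of the form $\{i\}\times J_R$, with $i\in I_R$, are nested or disjoint. So the maximal segments partition the vertices, and each comes from a unique $R$. Let $n_R$ be the number that come from $R$. If $u_R=0$, then $n_R=|I_R|>k$.

For $d=(d_R)$ with $0\leq d_R\leq k$, let $Y_d$ parametrize the following data:
\begin{itemize}
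\item subspaces $C_R\subseteq K^{J_R}$ of dimension $d_R$, such that $C_R$ projects into $C_{R'}$ for all $R'\lessdot R$;
\item a vector of $C_R$ for each maximal segment coming from $R$.
\end{itemize}
The vectors define a point of $X$. Every point of $X$ arises in this way, by taking for $C_R$ the span of the vertical lines of its matrix on $R$. If $Y_d$ is not empty, it is a vector bundle over a tower of Grassmann bundles, so it is irreducible of dimension
\[
f(d)=\sum_Rd_R\,(p_R+n_R),\qquad\text{where }\ p_R=m_R+\sum_{R'\lessdot R}d_{R'}-d_R\geq0 .
\]
Writing $\mathbf k=(k,\dots,k)$, we find
\[
f(\mathbf k)-f(d)=\sum_R(k-d_R)\big(p_R+n_R+k(u_R-1)\big)\geq0 .
\]
Hence $\dim X\leq f(\mathbf k)$. The map $Y_{\mathbf k}\to X$ is bijective over the open set where all members of $\cM$ have rank $k$. So this open set is irreducible of dimension $f(\mathbf k)$. It contains the point $x^0$, and the claim follows from Lemma \ref{point}.
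\end{proof}

\noindent We order monomials by degree, then by the weight that gives $-ij$ to the variable at $(i,j)$, and then by any monomial order. By the rearrangement inequality, the initial monomial of a minor is its antidiagonal. The initial monomial of a permanent \eqref{per} is the \emph{weak chain} $(i_0,j_0),\dots,(i_k,j_k)$ with $i_0\leq\dots\leq i_k$ and $j_0\geq\dots\geq j_k$. The next proof adapts Sturmfels' use of the Robinson--Schensted--Knuth correspondence \cite{St}; compare also Rubey's work on moon polyominoes \cite{Ru}.

\begin{lemma}\label{GB}
If $\cP$ is crossed, then the permanents \eqref{per} are a Gr\"obner basis over $\mathbb Q$, and the inner $(k+1)$-minors are a Gr\"obner basis over every field.
\end{lemma}

\begin{proof}
The minors have integer coefficients and leading coefficients $\pm1$, so it is enough to work over $\mathbb Q$. Two maximal inner intervals, or two maximal rectangles of $\cB$, are disjoint or cross. In the first case their generators have coprime initial monomials. By Buchberger's criterion it remains to treat the union of two rectangles $I\times J_0$ and $I_0\times J$, with $I_0\subseteq I$ and $J_0\subseteq J$.

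Call a partition \emph{allowed} if it has at most $k$ rows, in the case of minors, or at most $k$ columns, in the case of permanents. Put $V=\mathbb Q^{J_0}$ and $W=\mathbb Q^{I_0}$. By Cauchy's formula, the polynomial ring of the union is
\[
\bigoplus_\lambda\Big(\mathbb S_\lambda V\otimes\Sym(V\otimes\mathbb Q^{I\setminus I_0})\Big)\otimes\Big(\mathbb S_\lambda W\otimes\Sym(W\otimes\mathbb Q^{J\setminus J_0})\Big).
\]
In $\Sym(V\otimes V')$, the ideal generated by $\mathbb S_\theta V\otimes\mathbb S_\theta V'$ is the sum of the components $\mathbb S_\mu V\otimes\mathbb S_\mu V'$ with $\mu\supseteq\theta$ \cite{DEP}. So the ideal of $I\times J_0$ is the sum of the $\GL(V)$-isotypic components that are not allowed, and likewise for $I_0\times J$ and $\GL(W)$. The quotient therefore has Hilbert series $\sum_\lambda t^{|\lambda|}f_\lambda(t)g_\lambda(t)$. Here $f_\lambda$ and $g_\lambda$ are the Hilbert series of the allowed parts of the two brackets, graded by the degree in $\Sym$.

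We now count the monomials divisible by none of the initial monomials of the generators, using standard facts from \cite[Chapters 2--5]{Fu}. In the case of permanents, first reverse the order of $J$. View a monomial as a multiset of points. Read its part in $I\times J_0$ one vertical line after another, recording the second coordinates on each line in increasing order. By Schensted's theorem, this part avoids the initial monomials exactly when the tableau of the resulting word has allowed shape. The same holds for $I_0\times J$, read by horizontal lines.

The part in $I_0\times J_0$ corresponds bijectively to a pair of tableaux of a common shape $\lambda$, namely the tableaux of its two reading words. The first condition involves only the first tableau and the points in $(I\setminus I_0)\times J_0$. The second involves only the second tableau and the points in $I_0\times(J\setminus J_0)$. In the plactic ring, the sums of all tableaux of a given shape multiply as Schur polynomials do. Hence the two conditions have generating functions $f_\lambda$ and $g_\lambda$. The count agrees with the Hilbert series above, so the generators are a Gr\"obner basis.
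\end{proof}

\noindent A \emph{canonical placement} on $\cB_k(\cP)$ is a multiset of rooks such that no rectangle of the board contains a weak chain of $k+1$ of them. For $k=1$ these are the canonical configurations of \cite{JN}, so the case $k=1$ of the next theorem contains \cite[Theorem 4.7]{JN}.

\begin{thm}\label{frames}
Let $\cP$ be a crossed collection of cells, for instance a frame polyomino, and let $K$ be any field. For every $k\geq1$, the ring $K_k[\cP]$ has dimension $|V(\cP)|-|\cB_k(\cP)|$ and $h$-polynomial $\tilde r_{\cP,k}(t)$. The coefficient of $t^j$ is the number of canonical placements of $j$ rooks on $\cB_k(\cP)$.
\end{thm}

\begin{proof}
By Lemma \ref{GB}, the Hilbert series of $K_k[\cP]$ does not depend on $K$, and the canonical placements index a basis of $A_k(\cP)$. In characteristic zero, apply Lemma \ref{height} and Theorem \ref{main}.
\end{proof}

\noindent The proofs of Lemmas \ref{Hzero} and \ref{CM} rely on characteristic zero, and we have not been able to remove this hypothesis from the main theorem.

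\begin{question}
Does the height condition in Theorem \ref{main} imply, over every field, that $K_k[\cP]$ is Cohen--Macaulay with $h$-polynomial $\tilde r_{\cP,k}(t)$?
\end{question}

\end{document}
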